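\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cover}{\mathrm{cover}}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{A Gaussian sieve for linear cover time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the following result of Dubroff and
Kahn, conjectured by Benjamini.

\mn
\textbf{Theorem}
\emph{Random walk on a simple graph with $n\geq 3$ vertices visits them all
within $Cn$ steps with probability less than $e^{-\eps n}$, where $\eps>0$
depends only on $C$.}

\mn
The main step is inclusion--exclusion with weights supplied by a Gaussian
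vector. For large $n$ it gives $\eps=e^{-O(C)}$, which is best possible apart
from the implied constant.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

\emph{How likely can it be that a random walk sees every vertex of an
$n$-vertex simple graph in its first $Cn$ steps?}

Benjamini conjectured in 2009 that for fixed $C$ the probability is
exponentially small. This was proved for graphs of bounded degree by Benjamini,
Gurel-Gurevich and Morris \cite{BGM}, for trees and expanders by Yehudayoff
\cite{Y}, and in general by Dubroff and Kahn \cite{DK}. The argument of
\cite{DK}, as far as we know the only one to date, first treats chains with
small transition probabilities, using martingales and a sampling argument. It
then finds such chains, induced on the blocks of a partition of the graph,
through a selection of time scales and an analysis of several cases.

Our purpose is to give a much simpler proof, which also supplies a rate. With
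$V$ the vertex set and $(X_t)$ the walk, write ``$\cover$'' for the event
$\{X_t:0\leq t\leq Cn\}=V$.

\begin{thm}\label{MT}
Given $C$, there is $\eps>0$ such that random walk on any simple graph with
$n\geq 3$ vertices, with any initial distribution, satisfies
\[
\pr(\cover)<e^{-\eps n}.
\]
When $C\geq 1$ and $n>n_0(C)$, one may take $\eps=e^{-80C}$.
\end{thm}

\noindent
(A single edge is covered in one step, so $n\geq3$ is needed. In \cite{DK},
$n$ is assumed large throughout.)

The proof rests on an inequality for weighted walks. Given a $V\times V$
matrix $B$, the \emph{weight} of a sequence $\omega=(v_0,\ldots,v_k)$ of
elements of $V$ is
\[
\ww(\omega)=B(v_0,v_1)B(v_1,v_2)\cdots B(v_{k-1},v_k).
\]
We write $\omega:x\to y$ if $v_0=x$ and $v_k=y$ (the length $k$ being
arbitrary), and in set-theoretic expressions $\omega$ stands for
$\{v_0,\ldots,v_k\}$.

\begin{thm}\label{sieve}
Let $B$ be symmetric, with nonnegative entries and with eigenvalues in
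$(-1,1)$. Let $h=(h_v)_{v\in V}$ be a centered Gaussian vector with covariance
matrix $(I-B)^{-1}-I/2$. Then for distinct $x,y\in V$ and any
$W\subseteq V\setminus\{x,y\}$,
\begin{equation}\label{eqsieve}
\sum_{\omega:x\to y,\ \omega\supseteq W}\ww(\omega)\ \leq\
\E\Big[h_xh_y\prod_{v\in W}\big(1-e^{-h_v^2}\big)\Big].
\end{equation}
\end{thm}

\noindent
(Such an $h$ exists because the eigenvalues of $(I-B)^{-1}$ exceed $1/2$.)

For Theorem~\ref{MT} we may assume that $C\geq 1$, that the graph is
connected, and that $X_0$ is a fixed vertex $x$. From now on let
\[
K=12C,\qquad T=\lceil e^{75C}\rceil,\qquad \rho=1-1/T,
\]
and, with $P$ the transition matrix of the walk,
\[
g(u,v)=\sum_{t\geq 0}\rho^tP^t(u,v).
\]
Call $v$ \emph{transient} if $g(v,v)\leq K$, and \emph{recurrent} otherwise.
Theorem~\ref{sieve} takes care of the transient vertices:

\begin{lemma}\label{trans}
If $n\geq 12$ and at least $n/2$ vertices are transient, then
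\[
\pr(\cover)\leq 2Tn^{3/2}e^{-n/(8T)}.
\]
\end{lemma}

\noindent
The recurrent vertices are easier, since the walk wastes time revisiting them:

\begin{lemma}\label{rec}
If at least $n/2$ vertices are recurrent, then
\[
\pr(\cover)\leq 2e^{-n/(11T)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MT}]
One of the two lemmas applies once $n\geq 12$. Since $11T<e^{80C}$, we get
$\pr(\cover)<\exp[-e^{-80C}n]$ for all $n$ larger than some $n_0=n_0(C)$.
If $3\leq n\leq n_0$, then with probability at least $n_0^{-Cn_0}$ the walk
spends its first $Cn$ steps on a single edge, and so fails to cover. These
values of $n$ are therefore handled by decreasing $\eps$.
\end{proof}

Several of the ingredients have a history, though no result from the papers
cited here is assumed. A division into recurrent and transient vertices appears
in \cite[Section~5]{DK}, and the proof of Lemma~\ref{rec} cuts time into blocks
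as in \cite[Lemma~5.4]{DK}. Gaussian fields were brought to the study of cover
times by Ding, Lee and Peres \cite{DLP}. Theorem~\ref{sieve} was suggested by
the isomorphism theorem of Brydges, Fr\"ohlich and Spencer \cite{BFS} and
Dynkin \cite{Dynkin}. The identity behind it is the expansion of a pinned free
field over its zero set (see e.g.\ \cite{BV}), taken with a \emph{negative}
pinning strength. Signs are controlled by the familiar device of splitting a
multiple of the identity off a covariance matrix (as in e.g.\ \cite{BB}).

\mn
\emph{Remark.}
Simplicity of the graph enters only through the bound $d_y/d_x\leq n$ on
ratios of degrees, in \eqref{compare}. Replacing degrees by stationary
probabilities, the same proof shows that any irreducible reversible chain on
$n>n_0(C)$ states has
\[
\pr(\cover)\leq \sqrt{\kappa}\,\exp[-e^{-80C}n],
\]
where $\kappa$ is the largest ratio of two stationary probabilities. We do need
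reversibility, so the auxiliary result \cite[Theorem~1.2]{DK} on general chains
is bypassed rather than reproved.

\medskip
Dubroff and Kahn asked for a reasonable value of $\eps$
\cite[Question~1.8]{DK}, noting that on a complete graph $\pr(\cover)$ is about
$\exp[-e^{-C}n]$. Thus the dependence on $C$ in Theorem~\ref{MT} has the right
form. Their suggestion that complete graphs may be essentially extremal leaves
the following.

\begin{question}
Can the $80$ in Theorem~\ref{MT} be replaced by $1+o(1)$ as $C\to\infty$?
\end{question}

\mn
\emph{Outline.}
Section~\ref{Prelim} recalls two facts about Gaussian vectors.
Sections~\ref{secsieve}, \ref{sectrans} and \ref{secrec} prove
Theorem~\ref{sieve}, Lemma~\ref{trans} and Lemma~\ref{rec}, in that order.

\mn
\emph{Usage.}
The degree of $v$ is $d_v$, so $P(u,v)$ is $1/d_u$ if $u$ and $v$ are adjacent
and $0$ otherwise. The law of the walk started at $u$ is $\pr_u$, and
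$\tau_v=\min\{t\geq 0:X_t=v\}$. Logarithms are natural.

\section{Preliminaries}\label{Prelim}

For positive definite $M$, the centered Gaussian vector with covariance
$M^{-1}$ has density proportional to $e^{-\langle z,Mz\rangle/2}$. In
particular,
\begin{equation}\label{cov}
\int z_xz_y\,e^{-\langle z,Mz\rangle/2}\,dz
=M^{-1}(x,y)\int e^{-\langle z,Mz\rangle/2}\,dz .
\end{equation}

The second fact is a standard bound on an exponential moment. Here and again
later we use
\begin{equation}\label{calc}
1-s\geq e^{-2s}\qquad\text{for } 0\leq s\leq 1/2.
\end{equation}

\begin{lemma}\label{laplace}
Let $H$ be the squared length of a centered Gaussian vector whose covariance
matrix has all eigenvalues at most $T$. If $0\leq b\leq 1/(4T)$, then
$\E e^{bH}\leq e^{2b\E H}$.
\end{lemma}

\begin{proof}
Call the eigenvalues $\mu_i$. Then $H$ is distributed as $\sum\mu_iZ_i^2$, with
the $Z_i$ independent standard normals. By \eqref{calc},
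\[
\E e^{bH}=\prod_i(1-2b\mu_i)^{-1/2}\leq \prod_i e^{2b\mu_i}=e^{2b\E H}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{sieve}}\label{secsieve}

For $S\subseteq W$ set $e_S=\prod_{v\in S}e^{-h_v^2}$. We first show
\begin{equation}\label{avoid}
\E[h_xh_ye_S]=\E[e_S]\sum_{\omega:x\to y,\ \omega\cap S=\emptyset}\ww(\omega).
\end{equation}

Add to $h$ an independent centered Gaussian vector with covariance $I/2$. The
sum has covariance $(I-B)^{-1}$, so its density $f$ can be written in two ways:
\[
f(z)=c\,e^{-\langle z,(I-B)z\rangle/2}
=\E\prod_{v\in V}\pi^{-1/2}e^{-(z_v-h_v)^2},
\]
where $c$ is a constant. Put $z_v=0$ for $v\in S$, and let $\int$ denote
integration over the remaining coordinates, which include $z_x$ and $z_y$.

Let $B'$ be the principal submatrix of $B$ indexed by $V\setminus S$. Its
eigenvalues again lie in $(-1,1)$, so $(I-B')^{-1}=\sum_{k\geq0}(B')^k$. The
first expression for $f$, with \eqref{cov}, therefore gives
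\[
\frac{\int z_xz_yf}{\int f}=(I-B')^{-1}(x,y)
=\sum_{\omega:x\to y,\ \omega\cap S=\emptyset}\ww(\omega).
\]
In the second expression, the factor indexed by $v$ is a probability density in
$z_v$ with mean $h_v$. Since $x\neq y$, integrating inside the expectation
gives
\[
\int z_xz_yf=\pi^{-|S|/2}\,\E[h_xh_ye_S]
\qquad\text{and}\qquad
\int f=\pi^{-|S|/2}\,\E[e_S].
\]
This proves \eqref{avoid}.

Now multiply \eqref{avoid} by $(-1)^{|S|}$ and sum over $S\subseteq W$. On the
right, a given $\omega$ appears exactly for the sets
$S\subseteq W\setminus\omega$, so
\[
\E\Big[h_xh_y\prod_{v\in W}\big(1-e^{-h_v^2}\big)\Big]
=\sum_{\omega:x\to y}\ww(\omega)\,
\E\prod_{v\in W\setminus\omega}\big(1-e^{-h_v^2}\big).
\]
Every term of this sum is nonnegative, and when $\omega\supseteq W$ the product
is empty and the term is $\ww(\omega)$. This gives \eqref{eqsieve}.\qed

\section{Proof of Lemma~\ref{trans}}\label{sectrans}

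We apply Theorem~\ref{sieve} with
\[
B(u,v)=\rho\sqrt{d_u/d_v}\,P(u,v).
\]
This matrix is symmetric, nonnegative and similar to $\rho P$, so its
eigenvalues lie in $[-\rho,\rho]$. Hence the eigenvalues of the covariance
matrix of $h$, and of each of its principal submatrices, are at most
$1/(1-\rho)=T$. Also $B^t(v,v)=\rho^tP^t(v,v)$, so $\E h_v^2=g(v,v)-1/2$.

By telescoping, the probability that the walk begins with a given
$\omega:x\to y$ of length $k\leq Cn$ is
\begin{equation}\label{compare}
\sqrt{d_y/d_x}\;\rho^{-k}\,\ww(\omega)\leq \sqrt n\,e^{2Cn/T}\,\ww(\omega),
\end{equation}
where we used \eqref{calc}. Let $W_y$ be the set of transient vertices other
than $x$ and $y$. Stopping a covering walk when it reaches its last new vertex,
$y$, we find that
\begin{equation}\label{reduce}
\pr(\cover)\leq \sqrt n\,e^{2Cn/T}\sum_{y\neq x}\
\sum_{\omega:x\to y,\ \omega\supseteq W_y}\ww(\omega).
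\end{equation}

Fix $y\neq x$, and set $m=|W_y|$ and $H=\sum_{v\in W_y}h_v^2$. Then
$m\geq n/2-2\geq n/3$ and $\E H\leq Km$. Let
\[
a=1/(8T)\qquad\text{and}\qquad L=\log(1/a)\geq 75C.
\]
For any $s$ we have $e^{-s}=ae^{L-s}\geq a(L-s)$, and so
\begin{equation}\label{tangent}
1-e^{-s}\leq \exp[-e^{-s}]\leq e^{a(s-L)}.
\end{equation}
By Theorem~\ref{sieve} and \eqref{tangent}, the inner sum in \eqref{reduce} is
at most
\begin{align*}
e^{-aLm}\,\E\big[|h_xh_y|e^{aH}\big]
&\leq e^{-aLm}\big(\E[h_x^2h_y^2]\big)^{1/2}\big(\E e^{2aH}\big)^{1/2}\\
&\leq 2T\,e^{-a(L-2K)m}\\
&\leq 2T\,e^{-17aCn}.
\end{align*}
The first inequality is Cauchy--Schwarz. The second uses
$\E[h_x^2h_y^2]\leq\max_v\E h_v^4\leq 3T^2$ and Lemma~\ref{laplace} with
$b=2a$. The third uses $L-2K\geq 51C$ and $m\geq n/3$.

Since $e^{2Cn/T}=e^{16aCn}$, it follows from \eqref{reduce} that
\[
\pr(\cover)\leq 2Tn^{3/2}e^{-aCn}\leq 2Tn^{3/2}e^{-n/(8T)},
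\]
as required.\qed

\mn
\emph{Perspective.}
Discounting each step by $\rho$ costs a factor $\exp[O(Cn/T)]$, while the sieve
gains a factor $\exp[-\Omega((\log T-2K)n/T)]$. The choice of $T$ just ensures
that the logarithm wins.

\section{Proof of Lemma~\ref{rec}}\label{secrec}

Let $R$ be the set of recurrent vertices. For $u\in V$ and $v\in R$, the strong
Markov property at $\tau_v$ and the inequality $\rho^{T-1}\geq 1/e$ give
\[
g(u,v)\geq \pr_u(\tau_v<T)\,\rho^{T-1}g(v,v)\geq 4C\,\pr_u(\tau_v<T).
\]
Since $\sum_{v\in V}g(u,v)=T$, we conclude that
\begin{equation}\label{block}
\sum_{v\in R}\pr_u(\tau_v<T)\leq T/(4C)\qquad\text{for every } u\in V.
\end{equation}

Let $k=\lfloor Cn/T\rfloor+1$ and $Y=Y_0+\cdots+Y_{k-1}$, where
\[
Y_i=T^{-1}\,\big|R\cap\{X_t:iT\leq t<(i+1)T\}\big|.
\]
As $0\leq Y_i\leq 1$, we have $2^{Y_i}\leq 1+Y_i$, and \eqref{block} gives
\[
\E\big[2^{Y_i}\mid X_0,\ldots,X_{iT}\big]\leq 1+1/(4C)\leq e^{1/(4C)}.
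\]
Hence $\E\,2^Y\leq e^{k/(4C)}\leq 2e^{n/(4T)}$. On the other hand $kT>Cn$, so
covering forces $Y\geq |R|/T\geq n/(2T)$. By Markov's inequality,
\[
\pr(\cover)\leq 2e^{n/(4T)}\,2^{-n/(2T)}\leq 2e^{-n/(11T)},
\]
the last step because $(\log 2)/2-1/4>1/11$.\qed

\end{document}
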